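# Khot–Vishnoi Gaps on the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the semidefinite relaxation of Unique Games has an unbounded integrality gap when the constraint graph is the Boolean hypercube. For all $\epsilon,\delta>0$ and every $R$, we construct games on the hypercube in which no labeling satisfies more than a $\delta$ fraction of the edges, while the SDP has value at least $1/2-\epsilon$, even with triangle inequalities and $R$ rounds of Sherali–Adams. For the Sherali–Adams linear programs alone, we obtain value $1-\epsilon$. Whether the SDP can be fooled at value close to $1$ remains open.

## 1 Introduction

Khot's Unique Games Conjecture [Kho02] asserts that it is NP-hard to tell nearly satisfiable unique games from games in which almost nothing can be satisfied. Khot, Minzer and Safra [KMS18] completed the proof of the version with completeness $1/2$, and a proof of the full conjecture was recently released [OAI26]. These results do not tell us which constraint graphs support hard instances.

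Many graphs are known not to. There are efficient algorithms for expanders [AKK+08] and for graphs with few large eigenvalues [Kol10, ABS10]. For affine constraints there are also algorithms for the noisy hypercube, the short code and Johnson graphs [BBK+21, BM23]. The ordinary hypercube is covered by none of these results. It was proposed as a test case by Harrow, Kolla and Schulman [HKS12] and by Agarwal, Kindler, Kolla and Trevisan [AKKT14], and it is listed as open in [BBK+21].

The usual unconditional evidence of hardness is an integrality gap. Khot and Vishnoi [KV05] constructed games with SDP value close to $1$ and true value close to $0$. Such gaps persist under rounds of Sherali–Adams [RS09, KS09, BGH+11]. The Khot–Vishnoi game lives on a quotient of the noisy hypercube, and the quotient is essential: pulled back to the cube, the game becomes satisfiable.

On the hypercube itself, [AKKT14] found two-label games of value $1-\Omega(\epsilon)$ and SDP value $1-O(\epsilon^{3/2})$. Triangle inequalities remove that gap. The authors conjectured that the SDP with triangle inequalities solves Unique Games on the hypercube, and they left the case of more labels open.

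### 1.1 Our results

We show that with many labels the SDP can be wrong about half of the edges of the hypercube.

**Theorem (Main).** *For all $\epsilon,\delta>0$ and $R\ge2$ there is an alphabet size $k$ such that, for all large $d$, some unique game on the $d$-dimensional hypercube has value at most $\delta$, while the SDP with triangle inequalities and $R$ rounds of Sherali–Adams has value at least $1/2-\epsilon$.*

So none of these relaxations approximates the value of hypercube games within any constant factor. The parameters are those of the hardness theorem of [KMS18]. The games are explicit and their constraints are linear functions of the vertex. For the SDP with triangle inequalities we get value $1/2-2\eta$ against $k^{-\eta/8}$, a gap polynomial in $k$, as in [KV05].

**Completeness close to 1.** For the Sherali–Adams linear programs we obtain the full gap, $1-\epsilon$ against $1/k+\epsilon$, on the hypercube (Theorem 5.1). The case $k=2$ refutes the conjecture of [AKKT14] on edge-disjoint inconsistent cycles.

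**What is not proved.** We do not obtain an SDP gap with completeness close to $1$, a sum-of-squares lower bound, or NP-hardness. The complexity of nearly satisfiable games on the hypercube remains open.

**Our Techniques.** We place the vertices of a hard game on the *directions* of the cube. If the hard game asks that $L_i+L_j=B_{ij}$, we make the constraints around every 4-cycle in directions $i,j$ sum to $B_{ij}$.

Given a labeling of the cube, the errors on the $d$ edges at any vertex form a labeling of the hard game. Each path of two satisfied edges yields a satisfied constraint at the opposite corner of its 4-cycle. Counting such paths gives soundness. This count is the link-graph argument used by Chung [Chu92] for even cycles in subgraphs of the cube.

Conversely, a good labeling of the hard game yields a quadratic labeling of the cube whose errors vanish whenever a certain parity is even. This accounts for the factor $1/2$. Each edge of the cube involves all the constraints at one vertex of the hard game, so we need completeness vertex by vertex, as in Khot and Regev [KR08]. We get it from a version of the Khot–Vishnoi game with erasures in place of noise.

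### 1.2 Organization

Section 2 fixes notation and defines the relaxations. Section 3 constructs and analyzes the gap instance. Section 4 builds the solutions to the relaxations. Section 5 treats completeness close to $1$.

## 2 Preliminaries

### 2.1 Notations

The hypercube $Q_d$ has vertex set $\mathbb F_2^d$ and edges $\{x,x+e_i\}$. We call $i$ the *direction* of this edge. Throughout, $\Gamma=\mathbb F_2^s$ and $k=2^s$. The Hadamard codeword of $\gamma\in\Gamma$ is the vector $h_\gamma\in\mathbb F_2^\Gamma$ with $h_\gamma(a)=\langle a,\gamma\rangle$. For $\gamma\ne0$ it has weight $k/2$.

We use the Bonami–Beckner inequality [OD14, Chapter 9]. For a real function $F$ on a Boolean cube with the uniform measure, and $0\le\eta\le1$,
$$\sum_S(1-\eta)^{|S|}\widehat F(S)^2\le\|F\|_{2-\eta}^2. \tag{1}$$

We also use random partitions in the manner of [CMM09].

**Lemma 2.1.** *Let $(p_x)$ be a finite family of points in Euclidean space, and let $R\ge2$ and $D>0$. Every set $S$ of at most $R$ indices has a random partition $\mathcal P_S$ such that:*

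1. *for $S'\subseteq S$, the restriction of $\mathcal P_S$ to $S'$ has the law of $\mathcal P_{S'}$;*
2. *every cell has diameter at most $D$;*
3. *$x$ and $y$ are separated with probability at most $R\|p_x-p_y\|/D$.*

*Proof.* Embed the points of $S$ isometrically in $\mathbb R^R$. Partition them by a grid of cubes of side $D/\sqrt R$, moved by a uniform orthogonal map and a uniform shift. The embedding is unique up to an isometry and the random grid is invariant under isometries, which gives (1). Item (2) is immediate. A segment with difference vector $v$ crosses the grid with probability at most $\|v\|_1\sqrt R/D\le R\|v\|_2/D$. ∎

### 2.2 Unique Games on the hypercube

**Definition 2.2.** A *game* on $Q_d$ is a family $f$ of functions $f_i:\mathbb F_2^d\to\Gamma$, $i\in[d]$, where $f_i(x)$ does not depend on $x_i$. A labeling $g:\mathbb F_2^d\to\Gamma$ satisfies the edge $\{x,x+e_i\}$ if
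$$g(x)+g(x+e_i)=f_i(x).$$
We write $\mathrm{val}(f)$ for the largest fraction of edges satisfied by a labeling.

These are unique games with $k$ labels, and all edges have equal weight. Unlike [AKKT14], we count satisfied edges.

### 2.3 The relaxations

**Definition 2.3.** The value $\mathrm{SDP}^+(f)$ is the maximum of
$$\mathbb E_{x,i}\sum_\gamma\langle v_{x,\gamma},v_{x+e_i,\gamma+f_i(x)}\rangle$$
over vectors satisfying the following constraints:

- for each $x$, the vectors $v_{x,\gamma}$ are orthogonal and sum to a fixed unit vector $v_0$;
- all inner products are nonnegative;
- squared distances among the $v_{x,\gamma}$ and the origin obey the triangle inequality.

**Definition 2.4.** An *$R$-local solution* is a family of distributions $\mu_S$ on $\Gamma^S$, for vertex sets $S$ with $|S|\le R$, that is consistent under taking marginals. Its value is the probability that a random edge is satisfied under the distribution on its endpoints. Let $\mathrm{LP}_R(f)$ be the largest such value.

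Let $\mathrm{SA}_R(f)$ be the largest value of an $R$-local solution for which there are vectors $v_{x,\gamma}$ and a unit vector $v_0$ with
$$\langle v_{x,\gamma},v_{y,\gamma'}\rangle=\Pr[g(x)=\gamma,\ g(y)=\gamma'],\qquad \langle v_0,v_{x,\gamma}\rangle=\Pr[g(x)=\gamma].$$

This is the hierarchy of [RS09]. For $R\ge3$ it implies the triangle inequalities.

## 3 Main Theorem

Our solutions to the relaxations come from labelings by words that need not be codewords.

**Definition 3.1.** A map $Z:\mathbb F_2^d\to\mathbb F_2^\Gamma$ *$\eta$-satisfies* the edge $\{x,x+e_i\}$ if the vector $Z(x)+Z(x+e_i)+h_{f_i(x)}$ has weight at most $\eta k$.

**Theorem 3.2 (Main).** *For all $\epsilon,\delta>0$ and $R\ge 2$ there is a $k$ such that, for all large $d$, some game $f$ on $Q_d$ has $\mathrm{val}(f)\le\delta$ and $\mathrm{SA}_R(f)\ge1/2-\epsilon$.*

We derive the theorem from two lemmas.

**Lemma 3.3 (Main Lemma).** *Let $0<\eta<1/4$, with $\eta k$ an integer, and let $d$ be a multiple of $d_0=\binom{k}{\eta k}2^{(1-\eta)k}$. There is a game $f$ on $Q_d$ with $\mathrm{val}(f)\le k^{-\eta/8}$, and a map $Z$ that $\eta$-satisfies at least half of its edges.*

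**Lemma 3.4 (Lifting).** *Let $\eta<1/4$. If some $Z$ $\eta$-satisfies a fraction $c$ of the edges of $f$, then for every $R\ge2$,*
$$\mathrm{SDP}^+(f)\ge c(1-2\eta)^2,\qquad \mathrm{SA}_R(f)\ge c\,(1-20R^{3/2}\eta^{1/4}).$$

*Proof of Theorem 3.2.* Choose $\eta<1/4$, a power of $1/2$, with $10R^{3/2}\eta^{1/4}\le\epsilon$. Then choose $k\ge1/\eta$ with $k^{-\eta/8}\le\delta/2$.

For $d\ge2d_0/\delta$, apply Lemma 3.3 to the largest multiple of $d_0$ not exceeding $d$. Put equality constraints on the fewer than $d_0$ remaining directions, and let the other constraints and $Z$ ignore those coordinates. The value is at most $\delta/2+d_0/d\le\delta$, and $Z$ still $\eta$-satisfies at least half of the edges. Lemma 3.4 finishes the proof. ∎

The rest of this section proves Lemma 3.3. Lemma 3.4 is proved in Section 4.

### 3.1 Proof of Lemma 3.3

Let $B$ be a symmetric $d\times d$ matrix over $\Gamma$ with zero diagonal. Define the game $Q[B]$ by
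$$f_i(x)=\sum_{j<i}x_jB_{ij}.$$
The constraints around any 4-cycle in directions $i,j$ sum to $B_{ij}$.

We now choose $B$. A *partial word* is a map $\rho:\Gamma\to\mathbb F_2\cup\{*\}$ with exactly $\eta k$ stars. There are $d_0$ of them. Give each direction $i$ a partial word $\rho_i$, using every partial word equally often, and let $E_i$ be its set of stars.

Call distinct directions $i,j$ *adjacent*, written $i\sim j$, if there is a $\gamma\in\Gamma$ with
$$\rho_i(a)+\rho_j(a)=h_\gamma(a)\quad\text{for all }a\notin E_i\cup E_j. \tag{2}$$
There is at most one such $\gamma$, because $|E_i\cup E_j|<k/2$ and nonzero codewords have weight $k/2$. Set $B_{ij}=\gamma$ for adjacent pairs, and $B_{ij}=0$ otherwise. For $i=j$ the only solution of (2) is $\gamma=0=B_{ii}$.

Lemma 3.3 is the conjunction of the next two lemmas for this $B$.

**Lemma 3.5.** *Some $Z$ $\eta$-satisfies at least half of the edges of $Q[B]$.*

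**Lemma 3.6.** *$\mathrm{val}(Q[B])\le k^{-\eta/8}$.*

### 3.2 Proof of Lemma 3.5

Let $\omega_i(x)=\sum_{j\sim i}x_j\in\mathbb F_2$. This is a linear form that does not involve $x_i$, so it vanishes on at least half of the edges in direction $i$. We construct a $Z$ that $\eta$-satisfies all these edges.

Fix a coordinate $a\in\Gamma$ and write $b_{ij}=\langle a,B_{ij}\rangle$. For each adjacent pair $j<i$, define
$$w_{ij}=w_{ji}=\begin{cases}\rho_j(a)&\text{if }a\notin E_j,\\ \rho_i(a)+b_{ij}&\text{if }a\notin E_i,\\ 0&\text{if }a\in E_i\cap E_j.\end{cases}$$
By (2), the first two cases agree when both apply. Let the $a$-th coordinate of $Z$ be
$$Z_a(x)=\sum_{j<i,\ j\sim i}w_{ij}x_ix_j.$$
Since $B$ vanishes on non-adjacent pairs,
$$Z_a(x)+Z_a(x+e_i)+\langle a,f_i(x)\rangle=\sum_{j\sim i}x_j\big(w_{ij}+\mathbf 1[j<i]\,b_{ij}\big).$$

Suppose that $a\notin E_i$. Then every coefficient on the right equals $\rho_i(a)$, whether $j<i$ or $j>i$. The right side is therefore $\rho_i(a)\,\omega_i(x)$.

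So whenever $\omega_i(x)=0$, the vector $Z(x)+Z(x+e_i)+h_{f_i(x)}$ is supported in $E_i$, a set of size $\eta k$. ∎

### 3.3 Proof of Lemma 3.6

We first show that $Q[B]$ inherits the unsatisfiability of $B$. This step works for any matrix.

**Lemma 3.7.** *Let $B$ be any symmetric matrix over $\Gamma$ with zero diagonal. Let $\mathcal D$ be a distribution on $[d]^2$ with uniform marginals, under which $i$ and $j$ are independent and identically distributed given some random variable $z$. Then*
$$\mathrm{val}(Q[B])^2\le\max_{L:[d]\to\Gamma}\ \Pr_{(i,j)\sim\mathcal D}[L_i+L_j=B_{ij}].$$

*Proof.* Fix a labeling $g$ that satisfies a fraction $v$ of the edges. Let
$$r_i(x)=g(x)+g(x+e_i)+f_i(x)$$
be its error on the edge $\{x,x+e_i\}$. For $y=x+e_i+e_j$ we have
$$r_i(x)+r_j(x)+r_i(y)+r_j(y)=B_{ij}. \tag{3}$$
For $i\ne j$ this is the sum around a 4-cycle. For $i=j$ both sides are zero.

Let $I_y=\{i:r_i(y)=0\}$. Choose $y$ uniformly and independently of $(i,j)\sim\mathcal D$. By Cauchy–Schwarz,
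$$\Pr[i,j\in I_y]=\mathbb E_{y,z}\Pr[i\in I_y\mid y,z]^2\ge\Pr[i\in I_y]^2=v^2.$$
By (3), the event $i,j\in I_y$ implies $r_i(x)+r_j(x)=B_{ij}$. The vertex $x=y+e_i+e_j$ is also uniform and independent of $(i,j)$. Hence for some $x$, the labeling $L_i=r_i(x)$ succeeds with probability at least $v^2$. ∎

We apply this to the following $\mathcal D$. Choose $z\in\mathbb F_2^\Gamma$ uniformly. To sample $i$, choose a uniform $\gamma\in\Gamma$ and a uniform set $E\subseteq\Gamma$ of size $\eta k$. Replace the coordinates of $z+h_\gamma$ in $E$ by stars, and pick a uniform direction carrying the resulting partial word. Sample $j$ in the same way from independent $\gamma',E'$.

The marginals are uniform, and (2) gives $B_{ij}=\gamma+\gamma'$. It remains to prove the following claim, which adapts the soundness analysis of [KV05].

**Claim 3.8.** *Every $L:[d]\to\Gamma$ satisfies $\Pr[L_i+L_j=B_{ij}]\le k^{-\eta/4}$.*

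*Proof.* For $c\in\Gamma$ let
$$F_{c,E}(z)=\Pr[L_i+\gamma=c\mid z,E],\qquad F_c=\mathbb E_E\,F_{c,E}.$$
The event in the claim is $L_i+\gamma=L_j+\gamma'$, so its probability is $\sum_c\|F_c\|_2^2$.

The function $F_{c,E}$ takes values in $[0,1]$ and does not depend on the coordinates in $E$. Its mean is $1/k$, because $i$ is independent of $\gamma$ when $z$ is uniform. Let $\Pi_E$ denote averaging over the coordinates in $E$. Then
$$\|F_c\|_2^2=\mathbb E_E\langle F_{c,E},\Pi_EF_c\rangle\le k^{-1/2}\big(\mathbb E_E\|\Pi_EF_c\|_2^2\big)^{1/2}.$$
A fixed set $S$ misses $E$ with probability at most $(1-\eta)^{|S|}$. By (1),
$$\mathbb E_E\|\Pi_EF_c\|_2^2\le\sum_S(1-\eta)^{|S|}\widehat{F_c}(S)^2\le\|F_c\|_{2-\eta}^2\le k^{-2/(2-\eta)}.$$
Summing over the $k$ values of $c$ gives at most $k^{1/2-1/(2-\eta)}\le k^{-\eta/4}$. ∎

This proves Lemma 3.6, and with it Lemma 3.3.

## 4 Proof of Lemma 3.4

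**The SDP with triangle inequalities.** We use the vectors of [KV05]. Let
$$u_{x,\gamma}=k^{-1/2}\big((-1)^{Z_a(x)+\langle a,\gamma\rangle}\big)_{a\in\Gamma}.$$
For each $x$ these form an orthonormal basis of $\mathbb R^\Gamma$. Put
$$p_{xy}(c)=\langle u_{x,\gamma},u_{y,\gamma+c}\rangle^2 .$$
This does not depend on $\gamma$, and $p_{xy}$ is a probability distribution on $\Gamma$. On an $\eta$-satisfied edge $y=x+e_i$ we have $p_{xy}(f_i(x))\ge(1-2\eta)^2$.

Take $v_{x,\gamma}=k^{-1/2}u_{x,\gamma}\otimes u_{x,\gamma}$. For each $x$ these vectors are orthogonal and sum to the unit vector $k^{-1/2}I$. All inner products are nonnegative.

All entries equal $\pm k^{-3/2}$, so squared distances are proportional to Hamming distances and obey the triangle inequality. The inequalities involving the origin follow from equal norms and nonnegative inner products. An edge contributes $p_{xy}(f_i(x))$ to the objective, which proves the first bound.

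**The hierarchy.** We follow the plan of [RS09, KS09]: cluster nearby bases, propagate labels inside each cluster, and correct the pairwise marginals.

Let $\tau=R^{3/2}\eta^{1/4}$. We may assume $\tau<1$. Let $t=\lceil6R^3/\tau\rceil\le7R^3/\tau$. The unit vectors
$$\phi_x=k^{-1/2}\sum_\gamma u_{x,\gamma}^{\otimes4}$$
make angles $\theta_{xy}\in[0,\pi/2]$ given by
$$\cos\theta_{xy}=\sum_cp_{xy}(c)^2\le\max_cp_{xy}(c).$$
When $\theta_{xy}<\pi/8$, the maximum exceeds $1/2$ and is attained at a unique shift $c_{xy}$.

**Claim 4.1.** *If $x,y,z$ have pairwise angles less than $\pi/8$, then $c_{xy}+c_{yz}=c_{xz}$.*

*Proof.* Since $p_{xy}(c_{xy})\ge\cos\theta_{xy}\ge\cos^2\theta_{xy}$, the lines through $u_{x,0}$ and $u_{y,c_{xy}}$ make an angle less than $\pi/8$. So do the lines through $u_{y,c_{xy}}$ and $u_{z,c_{xy}+c_{yz}}$. Hence $p_{xz}(c_{xy}+c_{yz})>\cos^2(\pi/4)=1/2$. ∎

*Local distributions.* Given $S$ with $|S|\le R$, partition the points $\phi_x$, $x\in S$, by Lemma 2.1 with $D=1/4$. Refine the partition by $t+1$ independent random hyperplanes through the origin.

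Within a cell all angles are at most $2\arcsin(1/8)<\pi/8$. By Claim 4.1, we can label each cell so that $g(x)+g(y)=c_{xy}$ for all its pairs. Add an independent uniform shift to each cell, and call the resulting distribution $\nu_S$. By Lemma 2.1(1), these distributions are consistent.

Let $P_{xy}$ be the probability that $x,y$ share a cell, and let
$$K_{xy}=(1-\theta_{xy}/\pi)^t.$$
The matrix $K$ is positive semidefinite, since $K_{xy}$ is the probability that $t$ random hyperplanes leave $\phi_x$ and $\phi_y$ together. Define
$$\Delta_{xy}(c)=K_{xy}\,p_{xy}(c)-P_{xy}\mathbf 1[c=c_{xy}],$$
where the second term is zero if $P_{xy}=0$.

**Claim 4.2.** *We have $\Delta_{xy}(c)\ge0$ and $\sum_c\Delta_{xy}(c)\le\tau/R^2$.*

*Proof.* Write $\theta=\theta_{xy}$. If $P_{xy}>0$, then $\theta<\pi/8$, and so
$$P_{xy}\le K_{xy}(1-\theta/\pi)\le K_{xy}\cos\theta\le K_{xy}\,p_{xy}(c_{xy}).$$
The grid separates $x,y$ with probability at most $4R\theta$, and the extra hyperplane with probability at most $\theta$. Therefore
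$$\sum_c\Delta_{xy}(c)=K_{xy}-P_{xy}\le e^{-t\theta/\pi}(4R+1)\theta\le\frac{(4R+1)\pi}{et}\le\frac{6R}{t}\le\frac{\tau}{R^2}.\qquad∎$$

*Correction.* Let $U_S$ be uniform on $\Gamma^S$, and let $U_S^{x,y,c}$ be $U_S$ conditioned on $g(x)+g(y)=c$. Define
$$\mu_S=(1-\tau)\nu_S+\tau U_S+(1-\tau)\sum_{\{x,y\}\subseteq S}\ \sum_c\Delta_{xy}(c)\,\big(U_S^{x,y,c}-U_S\big),$$
where the outer sum is over pairs of distinct vertices.

By Claim 4.2, the total coefficient of $U_S$ is nonnegative, and so are all other coefficients. Thus $\mu_S$ is a probability distribution. The term for $\{x,y\}$ has zero marginal on any set that misses $x$ or $y$. So the $\mu_S$ are consistent.

Taking $S=\{x,y\}$ gives, for $x\ne y$,
$$\Pr[g(x)=\gamma,\ g(y)=\gamma']=\frac1{k^2}+\frac1k\big((1-\tau)K_{xy}+\tau\mathbf 1[x=y]\big)\Big(p_{xy}(\gamma+\gamma')-\frac1k\Big). \tag{4}$$
The same formula holds for $x=y$.

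The last factor in (4) is the Gram matrix of the vectors $u_{x,\gamma}\otimes u_{x,\gamma}-I/k$. By the Schur product theorem, the second term of (4) is the Gram matrix of some vectors $w_{x,\gamma}$. Take a unit vector $v_0$ orthogonal to them, and put $v_{x,\gamma}=v_0/k+w_{x,\gamma}$. These vectors meet Definition 2.4.

*The value.* On an $\eta$-satisfied edge, $\cos\theta_{xy}\ge(1-2\eta)^4\ge1-8\eta$. Since $1-\cos\theta\ge2(\theta/\pi)^2$, this gives $\theta_{xy}/\pi\le2\sqrt\eta$, and so $K_{xy}\ge1-2t\sqrt\eta$. By (4), the edge is satisfied with probability at least
$$(1-\tau)K_{xy}(1-2\eta)^2\ge1-\tau-2t\sqrt\eta-4\eta\ge1-20\tau,$$
where we used $t\sqrt\eta\le7\tau$ and $\eta\le\tau$. This completes the proof of Lemma 3.4. ∎

## 5 Towards completeness close to 1

The games of Section 3 cannot reach completeness close to $1$. Every edge lies on the same positive number of inconsistent 4-cycles, so $\mathrm{LP}_4\le3/4$. In this section we give a different construction, which reaches $1-\epsilon$ for the linear programs.

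**Theorem 5.1.** *For all $k=2^s$, $R\ge2$ and $0<\epsilon<1$, and all large $d$, some game $f$ on $Q_d$ has $\mathrm{val}(f)\le1/k+\epsilon$ and $\mathrm{LP}_R(f)\ge1-\epsilon$.*

In a 3-local solution, the violation probabilities along an inconsistent cycle sum to at least $1$. This follows by applying the union bound to one triple of vertices at a time. So for $k=2$ we obtain games in which every labeling violates a $1/2-\epsilon$ fraction of the edges, while any family of edge-disjoint inconsistent cycles has at most $\epsilon|E(Q_d)|$ members. This disproves the cycle conjecture of [AKKT14].

*Proof.* Let $m$ be a large constant. For each direction $i$, choose $m$ independent standard Gaussian linear forms in the variables $(-1)^{x_j}$, $j\ne i$. Let $\sigma_i(x)\in\{\pm1\}^m$ be their signs at $x$. Choose independent uniform elements $b(i,\sigma)\in\Gamma$, and put
$$f_i(x)=b(i,\sigma_i(x)).$$
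We show that both bounds hold with probability tending to $1$ as $d\to\infty$.

**Reduction to a random walk.** For $a\in\Gamma$, let $A_a$ be the matrix with entry $(-1)^{\langle a,f_i(x)\rangle}/d$ at position $(x,x+e_i)$, and zeros elsewhere. Expanding the indicator of a satisfied edge in characters gives
$$\mathrm{val}(f)\le\frac1k+\max_{a\ne0}\|A_a\|.$$

Let $\ell\in\{d,d+1\}$ be even, and run the simple random walk for $\ell$ steps from a uniform vertex. A step from $x$ in direction $i$ *uses* the pair $(i,\sigma_i(x))$. Let $\mathcal E$ be the event that every pair is used an even number of times. Averaging over $b$ gives $\mathbb E\operatorname{tr}A_a^\ell=2^d\Pr[\mathcal E]$ for $a\ne0$.

We will show that $\Pr[\mathcal E]\le4(\epsilon/4)^d$. Markov's inequality then gives $\Pr[\|A_a\|>\epsilon]\le4\cdot2^{-d}/\epsilon$, as required.

**Bounding $\Pr[\mathcal E]$.** We use small constants $\zeta\gg\kappa\gg\alpha$. The *anchor* of a direction is the vertex from which the walk first moves in that direction. Let $N_t$ be the set of directions taken before step $t$ whose anchors are within distance $\alpha d$ of the current vertex. Call step $t$ *near* if its direction is in $N_t$. There are four cases.

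(a) *At most $\zeta d$ directions are taken.* This has probability at most $(2\zeta)^d$.

(b) *There are at least $\zeta d/2$ near steps, and $|N_t|\le\kappa d$ for all $t$.* A union bound over the times of these steps bounds the probability by $4^d\kappa^{\zeta d/2}$.

(c) *Some $|N_t|$ exceeds $\kappa d$.* List the first times at which the directions of $N_t$ are taken. Use every $\lceil4\alpha d\rceil$-th of these times to cut out $q\ge\kappa/(5\alpha)$ disjoint time intervals.

Each interval starts and ends at anchors within distance $2\alpha d$ of each other, and at least $4\alpha d$ directions are taken in it. So at least $2\alpha d$ of its steps repeat a direction from the same interval. At least half of the intervals have length at most $4d/q\le\beta d$, where $\beta=20\alpha/\kappa$.

Hence at least $\kappa d/5$ steps repeat one of the previous $\beta d$ directions. This has probability at most $4^d\beta^{\kappa d/5}$.

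(d) *None of the above holds.* Then more than $\zeta d/2$ directions are taken and have no near step. More than $\zeta d/4$ of them are taken at most $8/\zeta$ times.

For $\mathcal E$ to hold, each such direction $i$ must be taken again from a vertex that has the same $\sigma_i$ as its anchor and is at distance more than $\alpha d$ from it. After deleting coordinate $i$, the sign vectors of these two vertices make an angle at least $\sqrt\alpha$. So their patterns agree with probability at most $p=(1-\sqrt\alpha/\pi)^m$.

The forms for different directions are independent. Given the walk, $\mathcal E$ therefore has probability at most $(8p/\zeta)^{\zeta d/4}$, provided $8p\le\zeta$.

Choosing $\zeta,\kappa,\alpha,m$ in this order makes each of the four bounds at most $(\epsilon/4)^d$.

**Nearly consistent local distributions.** Let $M_i(x)$ be the Hamming distance from $x$ to the nearest vertex with a different value of $\sigma_i$. This function is 1-Lipschitz.

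For any constant $C$, the expected fraction of pairs $(x,i)$ with $M_i(x)\le C$ tends to $0$. Indeed, each form has variance $d-1$ at $x$, while with high probability its coefficients are at most $\log d$ in absolute value.

Fix large constants $H\ll\Lambda$. Given $S$ with $|S|\le R$, view its vertices as $0/1$ vectors and apply Lemma 2.1 with $D=\sqrt H$. The cells have Hamming diameter at most $H$, and neighbors are separated with probability at most $R/\sqrt H$.

Independently choose a uniform threshold $T\in[H,\Lambda]$. Declare *failure* if there are $x,y$ in one cell and a direction $i$ with $x_i\ne y_i$ and $|M_i(x)-T|\le H$. Failure has probability at most
$$\xi=\frac{2R^2H^2}{\Lambda-H}.$$
In that case use independent uniform labels.

Suppose there is no failure. Consider a cell and a direction $i$ in which its points do not all agree. Either $M_i>T$ on the whole cell or $M_i<T$ on the whole cell. In the first case $f_i$ is constant on the cell.

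Put $x,y$ in the same class if they share a cell and $M_i(x)>T$ for every $i$ with $x_i\ne y_i$. By the preceding paragraph this is an equivalence relation, and each class can be labeled so that
$$g(x)+g(y)=\sum_{i:\,x_i\ne y_i}f_i(x).$$
Add an independent uniform shift to each class, and call the resulting distribution $\nu_S$.

These rules depend only on pairs of vertices. So for $S'\subseteq S$, the marginal of $\nu_S$ is within total variation distance $\xi$ of $\nu_{S'}$. An edge with $M_i(x)>\Lambda+H$ is satisfied with probability at least $1-R/\sqrt H$.

**Exact consistency.** As in [RS09], mixing with the uniform distribution absorbs the discrepancy. Let $\tau=\epsilon/8$. Define a signed measure $\mu_S$ of total mass $1$ by
$$\widehat{\mu_S}(\chi)=(1-\tau)\,\widehat{\nu_{\operatorname{supp}\chi}}(\chi)$$
for each nontrivial character $\chi$ of $\Gamma^S$. These measures are consistent by definition.

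Relative to the uniform measure $U_S$, the density of $\mu_S$ differs from that of $(1-\tau)\nu_S+\tau U_S$ by at most $2\xi k^R$ at every point. Choose $H$ with $R/\sqrt H\le\tau$, and then $\Lambda$ with $2\xi k^R\le\tau$. Then each $\mu_S$ is a probability distribution, and all but an $o(1)$ fraction of the edges are satisfied with probability at least $1-3\tau$. Hence $\mathrm{LP}_R(f)\ge1-\epsilon$ for large $d$. ∎

The upper bound on the value in Theorem 5.1 is spectral, so these games do not fool the SDP. Together the two theorems leave the following question.

**Question 5.2.** What is the supremum of the numbers $c$ such that, for every $\delta>0$, some hypercube game has $\mathrm{SDP}^+\ge c$ and value at most $\delta$?

Theorem 3.2 shows that the supremum is at least $1/2$. If it is less than $1$, the SDP distinguishes nearly satisfiable games on the hypercube from games of small value in polynomial time, for every alphabet $\mathbb F_2^s$.
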